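\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{propertyE}{Property E}
\def\de{\delta}
\def\Om{\Omega}
\def\bZ{\mathbb{Z}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\St}{St}
\title{On maximal stabilizers in ample groups: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Grigorchuk and Vorobets determined when the stabilizer of a finite set, a
closed set or a clopen partition is a maximal subgroup of an ample
(topological full) group.  We give short, self-contained proofs of all seven
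of their main theorems.  The criteria for closed sets and partitions are read
off from one equivalence relation attached to a subgroup.  Their hypothesis,
Property E, is verified for Cantor minimal systems by a count along an orbit,
with no use of groupoids, homology or almost finiteness.
\end{abstract}

\section{Introduction}

This paper is about the maximal subgroups of ample groups that arise as
stabilizers.  We first recall the setting and the known results, and then
explain how the proofs can be shortened.

The model case is a finite symmetric group.  Each of its maximal subgroups is
the stabilizer of a subset, the stabilizer of a partition, or a primitive
group.  By a theorem of Jordan, those of the third kind contain no
transposition (see Theorem 3.3A in \cite{DM}).  Stabilizers also supply maximal
subgroups in infinite groups of homeomorphisms.  This was shown by Savchuk
\cite{Sav} for Thompson's group $F$, and by Belk, Bleak, Quick and Skipper
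\cite{BBQS} for Thompson's group $V$.

Let $X$ be a nonempty, totally disconnected, compact metrizable space.  A group
$\cG\subset\Homeo(X)$ is \emph{ample} if it contains every homeomorphism that
agrees, near each point, with some element of $\cG$.  The group $V$ is an
example.  Another is the topological full group $[[f]]$ of a minimal
homeomorphism $f$ of a Cantor set, which consists of the homeomorphisms that
locally agree with powers of $f$ (see \cite{GW,GPS}).  For a clopen set $U$, the
\emph{local subgroup} $\cG_U$ consists of the elements of $\cG$ that fix every
point outside $U$.  Grigorchuk and Vorobets \cite{GV} introduced the following
condition.

\begin{propertyE}
If $U_1$ and $U_2$ are clopen sets with a common point, then
$\cG_{U_1\cup U_2}=\langle\cG_{U_1},\cG_{U_2}\rangle$.
\end{propertyE}

Here are the main theorems of \cite{GV}, with their original numbers.
Throughout, $\cG\subset\Homeo(X)$ is an ample group and $\St$ denotes a
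stabilizer in $\cG$.  The first two theorems do not involve Property E.

\begin{theorem}\label{main1}
If $\cG$ acts minimally, then every maximal subgroup $H$ that fails to act
minimally is the stabilizer of a nonempty proper closed set $Y$, and $H$ acts
minimally on $Y$.
\end{theorem}

\begin{theorem}\label{main2}
If all orbits of $\cG$ are infinite, then the stabilizer of a nonempty finite
set is maximal exactly when that set lies in one orbit.
\end{theorem}

In the next four theorems, $X$ is a Cantor set and $\cG$ has Property E.

\begin{theorem}\label{main3}
If $\cG$ acts minimally and $Y$ is an infinite, closed, nowhere dense set, then
$\St(Y)$ is maximal exactly when its action on $Y$ is minimal.
\end{theorem}

\begin{theorem}\label{main4}
If $\cG$ acts minimally and $U$ is a nonempty proper clopen set, then the
stabilizer of the partition $\{U,X\setminus U\}$ is maximal.  The index of
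$\St(U)$ in it is $2$ if some element of $\cG$ takes $U$ onto $X\setminus U$, and
$1$ otherwise.
\end{theorem}

\begin{theorem}\label{main5}
If $\cG$ acts minimally and $\cP$ is a partition of $X$ into three or more
nonempty clopen sets, then $\St(\cP)$ is maximal exactly when it permutes the
parts transitively.
\end{theorem}

\begin{theorem}\label{main6}
A maximal subgroup that acts minimally and contains $\cG_U$ for some nonempty
clopen set $U$ is the stabilizer of a unique partition of $X$ into nonempty
clopen sets.  There are at least two parts, and the subgroup permutes them
transitively.
\end{theorem}

The last theorem makes these results applicable to Cantor minimal systems.

\begin{theorem}\label{main7}
The group $[[f]]$ has Property E whenever $f$ is a minimal homeomorphism of a
Cantor set.
\end{theorem}

In \cite{GV}, Theorems \ref{main3}--\ref{main6} rest on Proposition 6.17, which
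attaches a clopen partition to a subgroup already known to act minimally.
Further lemmas are needed to show that the overgroups of a stabilizer act
minimally and to identify the partition.  Theorem \ref{main7} is obtained
there in stages.  Two results of Matui \cite{Ma12} show that the action is
almost finite and hence that homologous clopen sets are equivalent.  This gives
a cancellation property, and Property E follows from it by a case analysis
based on generalized symmetric groups.

Matui \cite{Ma26a} has since extended Theorem \ref{main3} to all groups between
the full group of a minimal almost finite or purely infinite groupoid and its
commutator subgroup.  For groupoids of shifts of finite type he treats clopen
partitions in the same generality \cite{Ma26b}.  His proof of Property E for the
intermediate groups uses cancellation together with a consequence of Li's
exact sequence \cite{Li}.  We consider only ample groups.

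Our proofs rely on two observations and invoke no outside results.

First, for an \emph{arbitrary} subgroup $H$, call two points equivalent if they
lie in a clopen set $U$ with $\cG_U\subset H$.  Under Property E the classes are
disjoint open sets permuted by $H$, and $H=\cG$ as soon as one class is all of
$X$.  We do not ask the classes to be closed or to cover $X$, so nothing has to
be proved about the orbits of $H$ beforehand.  Theorems
\ref{main3}--\ref{main6} then take a few lines each.

Second, Property E needs no cancellation.  Given $g\in\cG_{U_1\cup U_2}$, we
undo its action on $U_1\setminus U_2$ one small clopen piece $A$ at a time.  We
move $g(A)$ to a vacant place in $U_1\cap U_2$, and from there back to $A$.  One
only has to check that a vacant place exists.  For $[[f]]$ this comes down to
the inequality $6<7$.

Several ingredients are borrowed.  The family of clopen sets $U$ with
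$\cG_U\subset H$ appears in the proof of Proposition 6.17 in \cite{GV}, and the
equivalence relation imitates the usual proof of Jordan's theorem.  The
generalized $2$-cycles and the way we apply them to points and to parts of a
partition also come from \cite{GV}.  Our treatment of finite sets is the
classical proof of primitivity on $k$-element subsets, a version of which is
used for $V$ in \cite{BBQS}.  Passing through $U_1\cap U_2$ is done for
generalized $2$-cycles in Proposition 8.1 of \cite{GV}, and related generation
results are due to Dudko and Medynets \cite{DuM} and Zheng \cite{Zh}.  The
existence of a vacant place for $[[f]]$ could be deduced from Lemma 2.5 of
Glasner and Weiss \cite{GW}.  We prove it directly by a greedy matching, a
method used by Downarowicz and Zhang \cite{DZ} and Naryshkin \cite{Nar} to
establish comparison.

Section \ref{sect-stab} fixes notation and contains two elementary lemmas.  In
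Section \ref{sect-max} we prove Theorems \ref{main1}--\ref{main6} in the more
general forms given in Section 6 of \cite{GV}, which allow finite orbits and
finite spaces.  In Section \ref{sect-E} we prove Theorem \ref{main7} and show
that the same argument covers every minimal ample group with comparison,
including the Higman--Thompson groups.

\section{Stabilizers and local subgroups}\label{sect-stab}

Clopen sets form a base of the topology of $X$.  An action is \emph{minimal} if
it has no nonempty proper closed invariant set.  Equivalently, it has no
nonempty proper open invariant set, or all its orbits are dense.

For $Y\subset X$ we put $\St(Y)=\{g\in\cG\mid g(Y)=Y\}$.  For a family $\cP$ of
disjoint nonempty sets, $\St(\cP)$ is the group of all $g\in\cG$ that permute the
members of $\cP$.  A \emph{clopen partition} is a partition of $X$ into nonempty
clopen sets; by compactness it is finite.  Local subgroups satisfy
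$\cG_U\subset\cG_V$ for $U\subset V$, and $g\cG_Ug^{-1}=\cG_{g(U)}$ for $g\in\cG$.
Also, $\cG_P\subset\St(\cP)$ for every part $P$ of a clopen partition $\cP$.

\begin{definition}
Let $A$ be clopen and let $g\in\cG$ satisfy $g(A)\cap A=\emptyset$.  The
\textbf{generalized 2-cycle} $\de_{A;g}$ is the map equal to $g$ on $A$, to
$g^{-1}$ on $g(A)$, and to the identity elsewhere.
\end{definition}

Since $\cG$ is ample, $\de_{A;g}\in\cG_{A\cup g(A)}$.

\begin{lemma}\label{swap}
Two distinct points $x,y$ of one orbit can be exchanged by an element of $\cG$
that fixes pointwise any prescribed closed set $Z\subset X\setminus\{x,y\}$.
Consequently, every permutation of a finite subset of an orbit is induced by
an element of $\cG$.
\end{lemma}

\begin{proof}
If $y=g(x)$, take $\de_{A;g}$, where $A$ is a clopen neighborhood of $x$ so small
that $A$, $g(A)$ and $Z$ are disjoint.  For the second claim, write the
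permutation as a product of transpositions.
\end{proof}

\begin{lemma}\label{mix}
Assume that $\cG$ acts minimally.  Let $P$ and $Q$ be distinct parts of a clopen
partition $\cP$, where $P$ has more than one point.  Then
$\cG_{P\cup Q}\not\subset\St(\cP)$.  In particular, $\St(\cP)\ne\cG$.
\end{lemma}

\begin{proof}
Take distinct $x,z\in P$.  Exchange $x$ with a point of its orbit in $Q$, fixing
$z$ and all points outside $P\cup Q$.  The image of $P$ meets both $P$ and $Q$.
\end{proof}

\section{Maximal subgroups}\label{sect-max}

We start with the results that need only Lemma \ref{swap}.  The first one
contains Theorem \ref{main1}.

\begin{theorem}\label{nonminimal}
Assume that $\cG$ acts minimally.  A maximal subgroup that does not act
minimally is the stabilizer of a nonempty proper closed set.  If $Y$ is any
closed set for which $\St(Y)$ is maximal, then $\St(Y)$ acts minimally on $Y$.
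\end{theorem}

\begin{proof}
If a maximal subgroup $H$ preserves a nonempty proper closed set $Y$, then
$H\subset\St(Y)\ne\cG$, so $H=\St(Y)$.

Now let $\St(Y)$ be maximal, so that $Y\ne X$.  Suppose it preserves a closed set
$Z$ with $\emptyset\ne Z\subsetneq Y$.  Exchange a point of $Y\setminus Z$ with a
point of its orbit outside $Y$, fixing $Z$ pointwise.  This element shows that
$\St(Y)\subsetneq\St(Z)$.  As $\St(Z)\ne\cG$, we have a contradiction.
\end{proof}

\begin{theorem}\label{finite}
Let $Y\subset X$ be finite.
\begin{itemize}
\item[(i)]
If $Y$ is a nonempty proper subset of an orbit $\Om$ with at least three points,
then $K=\St(\{Y,\Om\setminus Y\})$ is maximal.  The index of $\St(Y)$ in $K$ is $2$
if $|\Om|=2|Y|$, and $1$ otherwise.
\item[(ii)]
If two distinct orbits each meet both $Y$ and $X\setminus Y$, then $\St(Y)$ is a
proper subgroup that is not maximal.
\end{itemize}
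\end{theorem}

\begin{proof}
(i) The value of the index and the fact that $K\ne\cG$ are immediate from Lemma
\ref{swap}.  By symmetry we may assume $k=|Y|\le|\Om\setminus Y|$.  Call two
$k$-element subsets of $\Om$ \emph{neighbors} if they share exactly $k-1$ points.

Let $K\subsetneq H\subset\cG$, take $h\in H\setminus K$, and put $Z=h(Y)$.  Then $Z$
is neither $Y$ nor $\Om\setminus Y$, so there are points $z\in Z\setminus Y$ and
$w\in\Om\setminus(Y\cup Z)$.  Let $t\in\cG$ exchange $z$ and $w$ and fix the other
points of $Y\cup Z$.  Then $t\in\St(Y)$, and the element $h^{-1}th\in H$ takes $Y$
to a neighbor of $Y$.  By Lemma \ref{swap}, $\St(Y)$ is transitive on the
neighbors of $Y$.  Hence the $H$-orbit of $Y$ contains all neighbors of $Y$, and
therefore all neighbors of each of its members.  Replacing one point at a
time, we see that it contains every $k$-element subset of $\Om$.  Thus
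$\cG=H\St(Y)=H$.

(ii) Let $\Om_1$ and $\Om_2$ be the two orbits.  Then
$\St(Y)\subset\St(Y\cap\Om_1)\ne\cG$.  The inclusion is strict, since we can
exchange a point of $Y\cap\Om_2$ with a point of $\Om_2\setminus Y$ while fixing
$Y\cap\Om_1$.
\end{proof}

Theorem \ref{main2} is the case in which all orbits are infinite.  In general,
deleting an entire orbit from $Y$ does not change $\St(Y)$, and a point of a
two-point orbit has a stabilizer of index $2$.  So Theorem \ref{finite} settles
the question for every finite set.

The remaining results of this section come from the following construction.

\begin{definition}
For a subgroup $H\subset\cG$, let $\cL_H$ be the family of clopen sets $U$ with
$\cG_U\subset H$.  If a point $x$ lies in some member of $\cL_H$, the union of all
members containing $x$ is called a \textbf{cell} of $H$.
\end{definition}

\begin{lemma}\label{cells}
Assume that $\cG$ has Property E.  The cells of any subgroup $H$ are open,
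pairwise disjoint, and permuted by $H$.  A nonempty clopen set belongs to
$\cL_H$ if and only if it lies in a cell.  In particular, if $X$ is a cell, then
$H=\cG$.
\end{lemma}

\begin{proof}
By Property E, the union of two intersecting members of $\cL_H$ is a member.
Hence lying in a common member is an equivalence relation on $\bigcup\cL_H$,
and its classes are the cells.  They are open by definition, and $H$ permutes
them because $h\cG_Uh^{-1}=\cG_{h(U)}$.  A nonempty member of $\cL_H$ clearly lies
in a cell.  Conversely, a clopen subset $U$ of the cell of $x$ is compact, so it
is covered by finitely many members containing $x$.  Their union $V$ is a
member, and $\cG_U\subset\cG_V\subset H$.
\end{proof}

A nonempty nowhere dense set is not open, so the next statement contains
Theorem \ref{main3}.

\begin{theorem}\label{closed}
Assume that $\cG$ acts minimally and has Property E, and let $Y$ be closed but
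not open.  Then $\St(Y)$ is maximal if and only if it acts minimally on $Y$.  In
that case $Y$ is nowhere dense.
\end{theorem}

\begin{proof}
Necessity is part of Theorem \ref{nonminimal}.  Suppose that $\St(Y)$ acts
minimally on $Y$.  The boundary of $Y$ is nonempty, closed and invariant, so it
equals $Y$.  Thus $Y$ is nowhere dense.  Also $\St(Y)\ne\cG$, since $\cG$ acts
minimally.

Let $\St(Y)\subsetneq H\subset\cG$.  Any two points outside $Y$ lie in a clopen
set disjoint from $Y$, and such a set belongs to $\cL_H$.  So one cell $C$ of $H$
contains the dense set $X\setminus Y$.  Cells are open and disjoint, so there is
no other cell.  Therefore $X\setminus C$ is a closed $H$-invariant subset of $Y$.
It is not $Y$, because $H\not\subset\St(Y)$.  By minimality it is empty, and
$H=\cG$.
\end{proof}

Nonempty clopen subsets of a Cantor set are infinite.  Hence the last two
statements of this section contain Theorems \ref{main4}, \ref{main5} and
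\ref{main6}.

\begin{theorem}\label{partition}
Assume that $\cG$ acts minimally and has Property E.  Let $\cP$ be a clopen
partition and $K=\St(\cP)$.
\begin{itemize}
\item[(i)]
If $\cP=\{U,X\setminus U\}$, then $K$ is maximal unless both parts are
singletons.  The index of $\St(U)$ in $K$ is $2$ if some element of $\cG$ takes $U$
onto $X\setminus U$, and $1$ otherwise.
\item[(ii)]
If $\cP$ has at least three parts and none is a singleton, then $K$ is maximal
if and only if it is transitive on $\cP$.
\end{itemize}
\end{theorem}

\begin{proof}
The index in (i) is as stated because $\St(U)$ is the kernel of the action of
$K$ on $\cP$.  Leaving aside the case of two singletons, $K\ne\cG$ by Lemma
\ref{mix}.

Let $K\subsetneq H\subset\cG$.  Every part of $\cP$ belongs to $\cL_H$, so the
cells of $H$ form a partition into unions of parts.  This partition is
preserved by $H$, whereas $\cP$ is not.  Hence some cell $C$ contains two
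distinct parts $P$ and $Q$.  In case (i) this means that $C=X$, so $H=\cG$.  In
case (ii), suppose $K$ is transitive on $\cP$.  For any third part $R$, choose
$g\in K$ with $g(Q)=R$.  The element $\de_{Q;g}\in K$ fixes $P$, so it maps $C$ to
itself, and therefore $R\subset C$.  Again $C=X$ and $H=\cG$.

Finally, suppose in case (ii) that $K$ is not transitive on $\cP$.  Then $K$
preserves a nonempty proper union of parts $W$.  Passing to the complement if
necessary, we may assume that $W$ contains two distinct parts $P$ and $Q$.  As
$\cG_{P\cup Q}\subset\St(W)$, Lemma \ref{mix} gives $K\subsetneq\St(W)\ne\cG$.
\end{proof}

\begin{theorem}\label{characterization}
Assume that $\cG$ has Property E.  Let $H$ be a maximal subgroup that acts
minimally and contains $\cG_U$ for a clopen set $U$ with more than one point.
Then $H=\St(\cP)$ for a unique clopen partition $\cP$ without singleton parts.
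There are at least two parts, and $H$ is transitive on $\cP$.
\end{theorem}

\begin{proof}
Some cell of $H$ contains $U$.  The union of its images under $H$ is open and
invariant, so it is $X$.  Thus the cells form a clopen partition $\cP$ on which
$H$ is transitive, and no cell is a singleton.  There are at least two cells,
since $H\ne\cG$.  The group $\cG$ acts minimally because $H$ does, so Lemma
\ref{mix} gives $H\subset\St(\cP)\ne\cG$.  Hence $H=\St(\cP)$.

If also $H=\St(\cQ)$ for a clopen partition $\cQ$ without singleton parts, then
each part of $\cQ$ lies in a cell.  By Lemmas \ref{cells} and \ref{mix}, no cell
contains two of them.  So $\cQ=\cP$.
\end{proof}

\section{Property E}\label{sect-E}

For clopen sets $A$ and $B$, write $A\preceq B$ if $A$ is a disjoint union of
clopen sets $A_1,\dots,A_m$ and there are $g_1,\dots,g_m\in\cG$ such that the sets
$g_i(A_i)$ are disjoint subsets of $B$.  If in addition $A\cap B=\emptyset$, then
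the single element $\de_{A_1;g_1}\cdots\de_{A_m;g_m}$ of $\cG$ maps $A$ into $B$.

\begin{lemma}\label{step}
Let $U_1,U_2$ be clopen, $B=U_1\cap U_2$, and $g\in\cG_{U_1\cup U_2}$.  Let
$A\subset U_1\setminus U_2$ be a clopen set with $A\preceq B\setminus g(A)$.  Then
there is $h\in\langle\cG_{U_1},\cG_{U_2}\rangle$ such that $hg$ fixes every point
of $A$, as well as every fixed point of $g$ outside $B$.
\end{lemma}

\begin{proof}
Since $A$ is disjoint from $B$, there is $p\in\cG$ with
$p(A)\subset B\setminus g(A)$.  Put
\[
s=\de_{g(A);\,pg^{-1}},\qquad t=\de_{A;\,p},\qquad h=ts.
\]
As $g(A)\subset U_1\cup U_2$ and $p(A)\subset U_1\cap U_2$, we have $t\in\cG_{U_1}$
and
\[
s=\de_{g(A)\cap U_1;\,pg^{-1}}\;\de_{g(A)\setminus U_1;\,pg^{-1}}
\in\cG_{U_1}\cG_{U_2}.
\]
For $x\in A$, the map $s$ sends $g(x)$ to $p(x)$, and $t$ sends $p(x)$ to $x$.  A
fixed point of $g$ outside $A\cup B$ lies in none of $A$, $g(A)$, $p(A)$, so it is
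fixed by $s$ and $t$.
\end{proof}

\begin{definition}
A clopen set $A$ is \textbf{small} for a clopen set $B$ if
$A\preceq B\setminus g(A)$ for every $g\in\cG$.
\end{definition}

\begin{proposition}\label{criterion}
Suppose that, for each nonempty clopen set $B$, every point of $X$ has a clopen
neighborhood that is small for $B$.  Then $\cG$ has Property E.
\end{proposition}

\begin{proof}
Let $U_1,U_2$ be clopen with $B=U_1\cap U_2\ne\emptyset$, and let
$g\in\cG_{U_1\cup U_2}$.  Clopen subsets of small sets are small, so by
compactness $U_1\setminus U_2$ is a finite union of sets that are small for $B$.
Apply Lemma \ref{step} to these sets in turn, each time replacing $g$ by the new
element.  We obtain $h\in\langle\cG_{U_1},\cG_{U_2}\rangle$ such that $hg$ fixes
$U_1\setminus U_2$ pointwise.  Then $hg\in\cG_{U_2}$, so
$g\in\langle\cG_{U_1},\cG_{U_2}\rangle$.  The reverse inclusion is obvious.
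\end{proof}

\begin{proof}[Proof of Theorem \ref{main7}]
Let $\cG=[[f]]$ and let $B$ be a nonempty clopen set.  By minimality and
compactness, finitely many of the sets $f^i(B)$, $i\in\bZ$, cover $X$.  So there
is $\ell\ge1$ such that any $\ell$ consecutive points of an $f$-orbit include a
point of $B$.  Since $f$ has no periodic points, every point of $X$ has a clopen
neighborhood $A$ that contains at most one of any $7\ell$ consecutive points of
an orbit.  By Proposition \ref{criterion}, it suffices to show that such a set
$A$ is small for $B$.

Let $g\in\cG$.  By compactness, there is an integer $m\ge1$ such that $g$ moves
each point at most $M=7\ell m$ steps along its $f$-orbit.  For $j=1,\dots,M$ in
turn, define
\[
A_j=\Bigl\{x\in A\setminus\bigcup_{i<j}A_i\ \Bigm|\
f^j(x)\in B\setminus\Bigl(g(A)\cup\bigcup_{i<j}f^i(A_i)\Bigr)\Bigr\}.
\]
The sets $A_j$ are disjoint and clopen, and the sets $f^j(A_j)$ are disjoint
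subsets of $B\setminus g(A)$.  It remains to show that the $A_j$ cover $A$.

Let $\kappa$ be the map equal to $f^j$ on $A_j$, and suppose $x\in A$ lies in no
$A_j$.  Then each point of $B$ among $f(x),\dots,f^M(x)$ is the image of a point
of $A$ under $g$ or $\kappa$.  Both maps move points at most $M$ steps, so this
point of $A$ is among the $3M$ points $f^i(x)$, $-M<i\le2M$.  At most $3m$ of those
lie in $A$.  Hence at most $6m$ of the points $f(x),\dots,f^M(x)$ lie in $B$.  But
at least $M/\ell=7m$ of them do, a contradiction.
\end{proof}

This completes the proofs of Theorems \ref{main1}--\ref{main7}.  Lemma
\ref{step} also handles the other examples of Property E listed in the
introduction of \cite{GV}.  Recall that a minimal action on a Cantor set has
\emph{comparison} if $A\preceq B$ whenever $A$ and $B$ are nonempty clopen sets
with $\mu(A)<\mu(B)$ for every invariant Borel probability measure $\mu$.  When
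there is no such measure, this says that $A\preceq B$ for all nonempty clopen
sets $A$ and $B$.

\begin{theorem}\label{comparison}
If $X$ is a Cantor set and the action of $\cG$ is minimal and has comparison,
then $\cG$ has Property E.
\end{theorem}

\begin{proof}
Suppose first that invariant measures exist.  A nonempty clopen set $B$ has
finitely many translates, say $\ell$, that cover $X$.  Orbits are infinite, so
every point has a clopen neighborhood $A$ with $2\ell+1$ disjoint translates.
For every invariant $\mu$ and every $g\in\cG$,
\[
\mu(B\setminus g(A))\ge\frac1\ell-\frac1{2\ell+1}>\frac1{2\ell+1}\ge\mu(A).
\]
Thus $A$ is small for $B$, and Proposition \ref{criterion} applies.

Now suppose there is no invariant measure.  Let $g\in\cG_{U_1\cup U_2}$ and
$y\in B=U_1\cap U_2$.  The points $y$ and $g(y)$ both lie in $U_i$ for some $i$.  By
Lemma \ref{swap}, after multiplying $g$ by an element of $\cG_{U_i}$ we may assume
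that $g(y)=y$.  For $A=U_1\setminus U_2$, the set $B\setminus g(A)$ then contains
$y$, so $A\preceq B\setminus g(A)$.  Lemma \ref{step} gives
$h\in\langle\cG_{U_1},\cG_{U_2}\rangle$ with $hg\in\cG_{U_2}$.
\end{proof}

For the Higman--Thompson groups $V_{n,r}$ and the Brin--Thompson groups $nV$,
comparison is immediate: cut $A$ into cylinders and send them by prefix
replacements to disjoint cylinders in $B$.  Comparison also holds for minimal
groupoids that are almost finite or purely infinite (see Section 2.1 in
\cite{Li}), and for minimal Cantor actions of finitely generated groups of
polynomial growth, free or not (Theorem A in \cite{Nar}).  Theorems
\ref{main3}--\ref{main6} therefore apply to the corresponding full groups.
There are minimal actions without comparison \cite{BP}, and our argument does
not decide whether every minimal ample group has Property E.

\begin{thebibliography}{99}

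\bibitem{BBQS}
J.~Belk, C.~Bleak, M.~Quick and R.~Skipper,
Type systems and maximal subgroups of Thompson's group $V$.
arXiv:2206.12631.

\bibitem{BP}
P.~Boldrini and A.~Prasad,
Topologically free minimal actions without dynamical comparison.
arXiv:2607.01896.

\bibitem{DM}
J.~D.~Dixon and B.~Mortimer,
\emph{Permutation groups}.
Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{DZ}
T.~Downarowicz and G.~Zhang,
Symbolic extensions of amenable group actions and the comparison property.
\emph{Mem. Amer. Math. Soc.} 281 (2023).

\bibitem{DuM}
A.~Dudko and K.~Medynets,
On invariant random subgroups of block-diagonal limits of symmetric groups.
arXiv:1711.01653.

\bibitem{GPS}
T.~Giordano, I.~F.~Putnam and C.~F.~Skau,
Full groups of Cantor minimal systems.
\emph{Israel J. Math.} 111 (1999), 285--320.

\bibitem{GW}
E.~Glasner and B.~Weiss,
Weak orbit equivalence of Cantor minimal systems.
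\emph{Internat. J. Math.} 6 (1995), 559--579.

\bibitem{GV}
R.~Grigorchuk and Y.~Vorobets,
On maximal subgroups of ample groups.
\emph{Ergodic Theory Dynam. Systems} (2026); arXiv:2403.16364.

\bibitem{Li}
X.~Li,
Ample groupoids, topological full groups, algebraic K-theory spectra and
infinite loop spaces.
\emph{Forum Math. Pi} 13 (2025).

\bibitem{Ma12}
H.~Matui,
Homology and topological full groups of \'etale groupoids on totally
disconnected spaces.
\emph{Proc. London Math. Soc.} 104 (2012), 27--56.

\bibitem{Ma26a}
H.~Matui,
Stabilizers and maximal subgroups of topological full groups.
arXiv:2610.15253.

\bibitem{Ma26b}
H.~Matui,
Maximal subgroups of topological full groups of shifts of finite type.
arXiv:2610.20024.

\bibitem{Nar}
P.~Naryshkin,
Polynomial growth, comparison, and the small boundary property.
arXiv:2108.04670.

\bibitem{Sav}
D.~Savchuk,
Schreier graphs of actions of Thompson's group $F$ on the unit interval and on
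the Cantor set.
\emph{Geom. Dedicata} 175 (2015), 355--372.

\bibitem{Zh}
T.~Zheng,
On rigid stabilizers and invariant random subgroups of groups of
homeomorphisms.
arXiv:1901.04428.

\end{thebibliography}

\end{document}
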